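# Scopes arrangements in all affine types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Qin proved product formulas for the number of Scopes classes in affine types $A$ and $C$, and left open whether their depth-shift law holds in other types. We prove the shift law in every affine type, twisted or untwisted. We prove a product formula in every type when the content has a zero coefficient, and closed formulas for arbitrary contents in all classical types. Finally, we determine exactly the types in which the characteristic polynomial always splits.

## 1. Introduction

Consider an affine Kac–Moody algebra of type $X_N^{(k)}$. It has simple roots $\alpha_0,\dots,\alpha_r$, root lattice $Q$, real roots $\Phi$, Weyl group $W$, null root $\delta=\sum a_i\alpha_i$ and Coxeter number $h=\sum a_i$. Let $P$ be the set of weights of an integrable highest-weight module $V(\Lambda)$ of positive level. Throughout, $\mu\in P$ is dominant, and
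$$\mu_i=\langle\mu,\alpha_i^\vee\rangle,\qquad \beta=\Lambda-\mu=\sum c_i\alpha_i .$$
We call $\beta$ the *content*. The *depth* of $\mu$ is the largest $M$ with $\mu+M\delta\in P$, equivalently with $M\delta\le\beta$.

The *Scopes classes* are the classes of the equivalence relation on $P$ generated by $\lambda\sim s_i\lambda$ whenever $\lambda+\alpha_i\notin P$. They generalize the classes of blocks of symmetric groups in [Sc].

View roots as affine functions on $E=\{x\in\operatorname{Hom}(Q,\mathbb R):x(\delta)=1\}$. Call $\alpha\in\Phi$, or its zero set, a *wall* if both $\mu\pm\alpha$ lie in $P$, and a *mirror* if neither does. The walls form the finite *Scopes arrangement*, with characteristic polynomial $\chi_\mu$. Webster [We, Theorem A] proved that the Scopes classes in $W\mu$ correspond to the orbits of the stabilizer $W_\mu$ on the chambers of this arrangement.

### Previous results

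Chuang and Tan [CT] classified the Scopes classes in type $A_r^{(1)}$. The best enumerative results are due to Lin and Qin [LQ].

* In types $A_r^{(1)}$ and $C_r^{(1)}$, for $\mu$ of depth zero and $M\ge1$, they proved that $\chi_{\mu-M\delta}(q)=\prod_b(q-Mh-b)$, with explicit integers $b$ independent of $M$.
* They proved the same formula in all untwisted types when $\mu=\Lambda$.
* They showed that splitting can fail in type $G_2^{(1)}$. They checked the depth shift in examples there, but left it open outside types $A$ and $C$.

### New results

For a point $x$, let $H_x$ be the group generated by the reflections in the mirrors through $x$. For large primes $q$, put
$$\psi_\mu(q)=\sum_{x\in E(\mathbb F_q),\ x\text{ on no wall}}|H_x|.$$
This is a monic integer polynomial of degree $r$ (see §2). It equals $\chi_\mu$ when there are no mirrors.

**Theorem A (depth shift).** *In every affine type, for every dominant $\mu\in P$ and every $m\ge1$,*
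$$\chi_{\mu-mk\delta}(q)=\psi_\mu(q-mkh).$$
*The orbit $W(\mu-mk\delta)$ contains exactly $(-1)^r\psi_\mu(-mkh-1)/|W_\mu|$ Scopes classes.*

It therefore suffices to compute $\psi_\mu$ at depths less than $k$.

**Theorem B (product formula).** *In any affine type, suppose that some $c_i$ is zero. Put $J=\{i:c_i>0\}$ and $K=\{i\notin J:\mu_i=0\}$. Then $\psi_\mu(q)=\prod_{b\in\mathcal E}(q-b)$, where $\mathcal E$ consists of*

* *the negatives of the exponents of $W_K$;*
* *$r-|J|-|K|$ zeros;*
* *a multiset $\mathcal E_C$ of $|C|$ integers for each connected component $C$ of $J$.*

*The multiset $\mathcal E_C$ is the partition dual to the height distribution of $\{\alpha\in\Phi_C^+:\alpha\le\beta\}$, apart from the exceptions computed in §3 for non-simply-laced $C$. Thus, for $m\ge1$, the number of Scopes classes in $W(\mu-mk\delta)$ is*
$$\frac1{|W_\mu|}\prod_{b\in\mathcal E}(mkh+b+1).$$

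**Theorem C (classical types).** *In every classical affine type, and for every $\mu$ of depth less than $k$, the polynomial $\psi_\mu$ is given in closed form by Theorem B, Proposition 4.2 or §5. It is a product of integral linear factors and at most one further factor. That factor is at most quadratic in types $B_r^{(1)}$ and $A_{2r-1}^{(2)}$, at most cubic in type $D_r^{(1)}$ with $r\ge5$, and absent otherwise.*

**Theorem D (classification).** *The polynomial $\chi_\mu$ splits over $\mathbb Z$ for all $\Lambda$ and all $\mu$ of depth at least $k$ if and only if the type is*
$$A_r^{(1)},\quad C_r^{(1)},\quad D_4^{(1)},\quad A_{2r}^{(2)}\quad\text{or}\quad D_{r+1}^{(2)}.$$
*In every other affine type, non-real roots occur at arbitrarily large depth.*

We do not tabulate $\psi_\mu$ in the exceptional types when all $c_i>0$.

The weighted count $\psi_\mu$ extends a device used in [LQ] for types $A$ and $C$. Lemma 2.1 is a version of the alcove counts of Haiman and Athanasiadis [Ha, At]. See also [Yo], and [CLW] for interval deformations of classical Coxeter arrangements.

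### Standard facts

We use the following facts from [K, Chapters 3, 11, 12].

**(P1)** If $\lambda\in P$, $\alpha\in\Phi$ and $0\le m\le\langle\lambda,\alpha^\vee\rangle$, then $\lambda-m\alpha\in P$. We call this *lowering by $\alpha$*.

**(P2)** Every weight in $P$ is $\le\Lambda$, and $P$ consists of the $W$-conjugates of the dominant weights $\le\Lambda$.

Hence a positive root $\alpha$ is a wall exactly when $\mu+\alpha\in P$. The mirrors are the real roots orthogonal to $\mu$ that are not walls. Both sets are $W_\mu$-stable, and every mirror is $W_\mu$-conjugate to a simple root.

## 2. The depth shift

We allow the depth to vary with the root length. Let $d:\Phi\to\mathbb Z_{\ge0}$ depend only on length, and put
$$D=\{\alpha\in\Phi:\mu-d_\alpha\delta+\alpha\notin P\}.$$
A root $\alpha$ is a *wall* of $(\mu,d)$ if neither of $\pm\alpha$ lies in $D$, and a *mirror* if both do. The set $D$ is $W_\mu$-stable. By (P1), $(\mu,\alpha)\ge0$ for $\alpha\in D$, so reflections in mirrors lie in $W_\mu$. Moreover,
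$$\alpha,\gamma\in D,\ (\alpha,\gamma)<0\quad\Longrightarrow\quad s_\alpha\gamma\in D.\tag{2.1}$$
Indeed, write $s_\alpha\gamma=\gamma+m\alpha$. If $\mu-d_\gamma\delta+s_\alpha\gamma$ were in $P$, we could lower it $m$ times by $\alpha$, contradicting $\gamma\in D$.

Put $k_\alpha=k$ for the longest roots and $k_\alpha=1$ for the others, and write $k_i=k_{\alpha_i}$. By [K, §6.3], $\Phi$ is a finite union of the sets $\Phi\cap(\alpha+\mathbb Z\delta)=\alpha+k_\alpha\mathbb Z\delta$. By (P2) there is $f(\alpha)\in k_\alpha\mathbb Z$ such that, for $j\in k_\alpha\mathbb Z$,
$$\alpha+j\delta\in D\iff j\ge f(\alpha).$$
In particular, there are finitely many walls.

Since $s_{\gamma+k_\gamma\delta}s_\gamma\alpha=\alpha+\langle\alpha,\gamma^\vee\rangle k_\gamma\delta$ is a root, $k_\alpha$ divides $\langle\alpha,\gamma^\vee\rangle k_\gamma$. So the lattice $\widehat Q=\bigoplus\mathbb Z\,\alpha_i/k_i$ is $W$-stable and contains every $\alpha/k_\alpha$.

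Let $q$ be a positive integer, assumed odd in type $A_{2r}^{(2)}$. Put
$$E_q=\{x\in\operatorname{Hom}(\widehat Q,\mathbb Z/q):x(\delta)=1\},$$
and say that $x$ lies on $\alpha$ if $x(\alpha/k_\alpha)=0$. Using the walls and mirrors of $(\mu,d)$, let $N_d(q)$ be the sum of $|H_x|$ over the $x\in E_q$ lying on no wall.

**Lemma 2.1.** *Let $\mathcal T\subset W$ be the translation subgroup. Let $p(n)$ be the number of $z\in\mathbb Z_{\ge0}^{r+1}$ with $\sum a_ik_iz_i=n$. There is a positive integer $\iota$, depending only on the type, such that*
$$\iota\,N_d(q)=\sum_{w\in\mathcal T\backslash W}p\Big(q-1-\sum_i a_if(w\alpha_i)\Big).$$

*Proof.* Put $\mathcal L_q=\{y\in\operatorname{Hom}(\widehat Q,\mathbb Z):y(\delta)=q-1\}$. The greatest common divisor of the $a_ik_i$ is $2$ in type $A_{2r}^{(2)}$ and $1$ otherwise. Hence $\mathcal L_q$ is a coset of the rank-$r$ lattice $\mathcal L_1$. The map $y\mapsto\bar y=-y\bmod q$ identifies $\mathcal L_q/q\mathcal L_1$ with $E_q$, since it is injective and both sets have $q^r$ elements.

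For $y\in\mathcal L_q$, define $\tau_y(\xi)=\xi+y(\xi)\delta$. This is an injective isometry $Q\to Q$. It sends $\delta$ to $q\delta$ and maps $\Phi$ into $\Phi$. Since
$$\tau_y(\alpha+j\delta)=\alpha+(y(\alpha)+jq)\delta,$$
the set $\tau_y(\Phi)$ consists exactly of the roots on which $\bar y$ lies. Put
$$S_y=\{\alpha\in\Phi:\tau_y\alpha\in D\}=\{\alpha\in\Phi:y(\alpha)\ge f(\alpha)\}.$$
This set inherits (2.1) and contains all but finitely many positive real roots. The point $\bar y$ lies on no wall exactly when $S_y\cup-S_y=\Phi$. The group $H$ generated by the reflections in $S_y\cap-S_y$ is conjugated by $\tau_y$ to $H_{\bar y}$, and so it preserves $S_y$.

Let $G(y)=\{w\in W:w\alpha_i\in S_y\text{ for all }i\}$. Every positive real root is obtained from a simple root by height-increasing simple reflections. So (2.1) gives $w\Phi^+\subset S_y$ for $w\in G(y)$. In particular, $G(y)$ is empty if $\bar y$ lies on a wall.

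Suppose that $\bar y$ lies on no wall, and choose $w$ minimizing $|w\Phi^+\setminus S_y|$. If $w\alpha_i\notin S_y$, then $-w\alpha_i\in S_y$, and $ws_i$ gives a smaller value. Thus $w\in G(y)$. For any other $w'\in G(y)$, the element $w'w^{-1}$ is a product of reflections in roots of $w\Phi^+\cap-w'\Phi^+\subset S_y\cap-S_y$. Hence $G(y)=Hw$, and $|G(y)|=|H_{\bar y}|$.

The group $\mathcal T$ consists of the $\tau_z$ with $z$ in a sublattice of $\mathcal L_1$ of finite index $\iota$. As $\tau_y\tau_z=\tau_{y+qz}$, it acts on the pairs $(y,w)$ with $w\in G(y)$ by
$$(y,w)\mapsto(y+qz,\tau_z^{-1}w).$$
The action is free on each coordinate. Counting orbits by the first coordinate gives $\iota N_d(q)$.

Now fix $w$. The $w\alpha_i/k_i$ form a basis of $\widehat Q$, and $\delta=\sum a_iw\alpha_i$. So the possible $y$ are parametrized by the integers $z_i=(y(w\alpha_i)-f(w\alpha_i))/k_i\ge0$, subject to $\sum a_ik_iz_i=q-1-\sum a_if(w\alpha_i)$. Counting orbits by the second coordinate proves the formula. ∎

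By inclusion–exclusion, $N_d(q)$ is an integer combination of the numbers of solutions modulo $q$ of finitely many fixed linear systems. By Smith normal form, it agrees with a monic integer polynomial $\psi_{\mu,d}(q)$ for all large $q$ coprime to some fixed integer. In type $A_r^{(1)}$ no coprimality is needed, because the roots of $A_r$ form a unimodular system. We have $\psi_{\mu,0}=\psi_\mu$.

**Proposition 2.2.** *Let $e_\alpha\in k_\alpha\mathbb Z_{\ge0}$ depend only on length, and put $s=\sum a_ie_{\alpha_i}$. If $s$ is even, or the type is $A_r^{(1)}$, then $\psi_{\mu,d+e}(q)=\psi_{\mu,d}(q-s)$.*

*Proof.* Replacing $d$ by $d+e$ replaces $f$ by $f+e$. Lemma 2.1 gives $N_{d+e}(q)=N_d(q-s)$. If $s$ is even, the Chinese remainder theorem gives infinitely many $q$ with both $q$ and $q-s$ coprime to any prescribed integer. So in either case the polynomials agree at infinitely many points. ∎

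*Proof of Theorem A.* The number $kh$ is even except possibly in type $A_r^{(1)}$. Taking $d=0$ and $e=mk$ gives $\psi_\lambda(q)=\psi_\mu(q-mkh)$ for $\lambda=\mu-mk\delta$.

If $(\lambda,\alpha)=0$, lowering $\lambda+k\delta\in P$ by the real root $k\delta-\alpha$ gives $\lambda+\alpha\in P$. So $\lambda$ has no mirrors, and $\psi_\lambda=\chi_\lambda$. Also, every reflecting hyperplane of $W_\lambda=W_\mu$ is a wall, so this group acts freely on the chambers. There are $(-1)^r\chi_\lambda(-1)$ chambers by [Za]. ∎

We will need two basic weighted counts. Write $\Pi_n(t)=(t+1)(t+3)\cdots(t+2n-1)$, with $\Pi_0=1$.

**Lemma 2.3.** *Consider a finite root system with exponents $m_1,\dots,m_n$.*

1. *If all roots are mirrors, the weighted count is $\prod(q+m_i)$.*
2. *In types $B_n,C_n,F_4$, if the short roots are walls and the long roots are mirrors, it is $\prod(q-s+m_i)$, with $s=2,\ 2n-2,\ 6$ respectively. For $B_n$ this is $\Pi_n(q-2)$.*

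*Proof.* In (1), $H_x$ is the full stabilizer of $x$ for large primes $q$, by Steinberg's theorem. So the count is $\sum_gq^{\dim\operatorname{Fix}(g)}=\prod(q+m_i)$, by the Shephard–Todd formula [So].

The configuration in (1) is that of $\mu=\Lambda=\Lambda_0$ in the untwisted affinization. Taking $d=1$ on short roots and $d=0$ on long roots gives the configuration in (2). Apply Proposition 2.2. ∎

## 3. The product formula

**Lemma 3.1.** *Let $\xi\in Q$ satisfy $\xi\le\beta$ and $\mu+\xi\notin P$. Then $m=-\langle\mu+\xi,\alpha_j^\vee\rangle$ is positive for some $j$. For such $j$,*
$$\mu+\xi+m\alpha_j\notin P\qquad\text{and}\qquad\xi+\alpha_j\le\beta .$$
*If $m=2$ and $\xi+2\alpha_j\not\le\beta$, then $\beta-\xi$ has coefficient $1$ at $j$ and $0$ at every neighbour of $j$.*

*Proof.* By (P2), $\mu+\xi$ is not dominant, so $j$ exists. We have $\mu+\xi+m\alpha_j=s_j(\mu+\xi)$. Dominance of $\Lambda$ gives $\langle\beta-\xi,\alpha_j^\vee\rangle\ge m$. Since $\beta-\xi\ge0$, the remaining assertions follow. ∎

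Call a positive real root $\alpha\le\beta$ *blocked* if it is not a wall. Apply the lemma to a blocked $\alpha$. Then $\alpha+m\alpha_j$ is a root, since $m\le-\langle\alpha,\alpha_j^\vee\rangle$. If it is $\le\beta$, it is real by (P2), and is again blocked.

Repeating this step gives a *chain* of blocked roots. The chain ends at a *terminal pair* $(\alpha,j)$, meaning that $\alpha+m\alpha_j\not\le\beta$. A terminal pair has $m\ge2$, and hence $\langle\alpha,\alpha_j^\vee\rangle\le-2$.

*Proof of Theorem B.* If $i\notin J$ is adjacent to $J$, then $\mu_i\ge-\langle\beta,\alpha_i^\vee\rangle>0$. So $K$ is not adjacent to $J$. As the diagram is connected and the level is positive, $J\cup K$ is a proper subdiagram. Its simple roots therefore extend to a coordinate system on $E$.

All walls lie in $\Phi_J$, all mirrors lie in $\Phi_J\cup\Phi_K$, and all roots of $\Phi_K$ are mirrors. Thus $\psi_\mu$ is the product of $q^{r-|J|-|K|}$, the count in Lemma 2.3(1) for $K$, and one count for each component $C$ of $J$.

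If no root of $\Phi_C$ is blocked, there are no mirrors in $\Phi_C$, and the walls form the ideal $\{\alpha\in\Phi_C^+:\alpha\le\beta\}$. The characteristic polynomial of an ideal of positive roots has as its roots the parts of the partition dual to the height distribution [ST, ABCHT]. This gives the stated $\mathcal E_C$.

It remains to treat components with blocked roots. A chain starting in $\Phi_C$ stays there, and its terminal pair has $\alpha$ long and $\alpha_j$ short. A step from a short root gives a short root. So $C$ is not simply laced, and only long roots are blocked.

In types $B$, $C$ and $F$, it follows that each step is a reflection $s_j$ with $\mu_j=0$, and that the terminal step has $m=2$. There the blocked roots are exactly the positive roots $\le\beta$ that are $W_\mu$-conjugate to a terminal root. We number each component as in Bourbaki.

**Type $B_n$.** A terminal pair is $(e_i-e_n,n)$, and one exists exactly when $c_n=1$ and $\mu_n=0$. Let $u$ be the number of $i$ with $(\mu,e_i)=0$. The walls are all the $e_i$ and the $e_i-e_j$ with $i<j\le n-u$. The mirrors are the long roots on the last $u$ coordinates. Lemma 2.3 gives
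$$\mathcal E_C=\{1,2,\dots,n-u\}\sqcup\{1,-1,\dots,3-2u\}.$$

**Type $C_n$, $n\ge3$.** A terminal pair is $(2e_{j+1},j)$. The condition on neighbours forces $j=1$. So one exists exactly when $c_1=1$, $\mu_1=0$ and $2e_2\le\beta$.

Let $u$ be the number of $i$ with $(\mu,e_i)=(\mu,e_1)$. The walls are the short roots and the $2e_i$ with $i>u$. If $\mu$ vanishes on $C$, Lemma 2.3 gives $\mathcal E_C=\{-1,1,3,\dots,2n-3\}$. Otherwise there are no mirrors. Counting separately the points with no zero coordinate and those with one gives
$$\mathcal E_C=\{1,3,\dots,2n-3\}\sqcup\{2n-1-u\}.$$

**Type $G_2$.** Suppose there are $u$ wall lines and $v$ mirror lines. Then $u>0$, and the count is $(q-1)(q+1-u+v)$. So $\mathcal E_C=\{1,u-v-1\}$.

**Type $F_4$.** Take
$$\alpha_1=e_0-e_1-e_2-e_3,\quad\alpha_2=2e_3,\quad\alpha_3=e_2-e_3,\quad\alpha_4=e_1-e_2 .$$
The short roots are the $\pm e_i\pm e_j$. Denote $e_0\pm e_1\pm e_2\pm e_3$ by its three signs. In simple-root coordinates, the relevant long roots are
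$$0100=2e_3,\qquad 0120=2e_2,\qquad 0122=2e_1,$$
$$1000=(---),\qquad 1100=(--+),\qquad 1120=(-+-),$$
$$1122=(+--),\qquad 1220=(-++),\qquad 1222=(+-+).$$
The positive roots pairing to $-2$ with $\alpha_3^\vee$ are $0100$, $1100$ and $1222$. Since $c_4>0$, only the last can be terminal at $j=3$. For $\alpha_4^\vee$ they are $0120$, $1120$ and $1220$. This leaves two cases.

*Case I: $(c_2,c_3,c_4)=(2,3,2)$ and $\mu_3=0$.* The roots $\le\beta$ are all the positive short roots and the nine long roots above. Put $Z=\{i\in C:\mu_i=0\}$. The $W_Z$-orbit of $1222$ gives the middle column below.

| $Z$ | blocked roots | $\mathcal E_C$ |
|---|---|---|
| $\{3\},\{1,3\}$ | $1222$ | $1,5,7,7$ |
| $\{3,4\},\{1,3,4\}$ | $1222,1220$ | $1,5,6,7$ |
| $\{2,3\}$ | $1222,1122$ | $1,5,6,7$ |
| $\{2,3,4\}$ | the six involving $e_0$ | $1,3,5,6$ |
| $\{1,2,3\}$ | $1222,1122,0122$ | $1,5,5,7$ |
| $\{1,2,3,4\}$ | all nine | $-5,-1,1,5$ |

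The last row is Lemma 2.3, and the other rows have no mirrors.

In the first four rows, $(e_1,e_2,e_3)$ avoids the $C_3$ arrangement, which leaves $(q-1)(q-3)(q-5)$ choices. Then $e_0$ must avoid the six values $\pm e_i$ and $u$ values $\pm e_1\pm e_2\pm e_3$, among which are $v$ opposite pairs. Here $(u,v)=(5,1),(4,0),(4,0),(0,0)$ respectively.

No three forbidden values can coincide. Coincidences of two occur on $3u$ planes of the shape $2e_1\pm e_2\pm e_3=0$, up to permutation, and on $v$ planes $e_1\pm e_2\pm e_3=0$. Each such plane meets the $C_3$ arrangement in six lines, so contains $(q-1)(q-5)$ allowed points. The count is therefore
$$(q-1)(q-5)\big[(q-3)(q-6-u)+3u+v\big].$$

The fifth row adds to the third the points with $e_1=0$. For these, $(e_2,e_3)$ avoids the $B_2$ arrangement and $e_0\notin\{0,\pm e_2,\pm e_3,\pm e_2\pm e_3\}$. Their number is $(q-1)[(q-3)(q-9)+8]$. These counts give the table.

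*Case II: $(c_3,c_4)=(2,1)$ and $\mu_4=0$.* The short walls are $e_i\pm e_j$ and $e_0-e_i$ for distinct $i,j\ge1$, together with $e_0+e_3$ if $c_2\ge2$.

If $\mu_3>0$, the long walls are $0100$, $1000$ and $1100$, and there are no mirrors. Put $u=\min(c_2,2)$. There are $(q-1)(q-3)^2$ choices for $(e_1,e_2,e_3)$, and $4+u$ forbidden values for $e_0$. Coincidences occur on $u$ of the planes $e_1+e_2=\pm2e_3$, each containing $(q-1)(q-3)$ allowed points. The count is
$$(q-1)(q-3)\big[(q-3)(q-4-u)+u\big],$$
so $\mathcal E_C=\{1,3,4,3+u\}$.

If $\mu_3=0$, dominance of $\Lambda$ forces $c_2=1$ and then $\mu_2>0$. The only long wall is $1000$, and there are no mirrors. Off the $D_3$ arrangement, the four forbidden values of $e_0$ are distinct. So $\mathcal E_C=\{1,2,3,4\}$. ∎

## 4. Classical types with all $c_i>0$

In type $A_r^{(1)}$, Theorem B covers every weight of depth zero. We treat the other six classical families together.

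Put $\delta'=2\delta$ in type $D_{r+1}^{(2)}$ and $\delta'=\delta$ otherwise, and rescale $E$ so that $\delta'=1$. Take orthonormal coordinates $x_1,\dots,x_r$, and put $y_i=\delta'/2-x_i$. Let $\alpha_i=x_i-x_{i+1}$ for $0<i<r$. Each end of the diagram has type B, C or D:

| | B | C | D |
|---|---|---|---|
| left end: $\alpha_0$ | $y_1$ | $2y_1$ | $y_1+y_2$ |
| right end: $\alpha_r$ | $x_r$ | $2x_r$ | $x_{r-1}+x_r$ |

The families, with their left and right ends, are
$$C_r^{(1)}:\mathrm{CC},\quad A_{2r}^{(2)}:\mathrm{CB},\quad D_{r+1}^{(2)}:\mathrm{BB},\quad A_{2r-1}^{(2)}:\mathrm{CD},\quad B_r^{(1)}:\mathrm{DB},\quad D_r^{(1)}:\mathrm{DD}.$$
The real roots are the *middle roots* $\pm x_i\pm x_j+\mathbb Z\delta'$ and the *end roots*. A right end B contributes the end roots $\pm x_i+\mathbb Z\delta'$, a right end C contributes their doubles, and an end D contributes none. The left end is the same with $y_i$.

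Assume $\delta'\not\le\beta$. Let $L\le R$ be the first and last nodes at which $\beta$ has a smaller coefficient than $\delta'$. Put
$$U_i=\{x_i,1-x_i\}\ \ (i\le L),\qquad U_i=\{x_i\}\ \ (L<i\le R),\qquad U_i=\{x_i,-x_i\}\ \ (i>R).$$

In this section all $c_i>0$. Then $c_L=c_R=1$, and $\delta'$ has coefficient $2$ at every node $l\in[L,R]$. At such a node, $x_i$ has coefficient $1$ if $i\le l$ and $0$ otherwise. Comparing coefficients shows that the positive real roots $\le\beta$ are the following, where $i<j$:
$$\begin{array}{ll}
\text{middle:}& x_i-x_j;\quad x_i+x_j\ (j>R);\quad y_i+y_j\ (i\le L);\quad \delta'-x_i+x_j\ (i\le L,\ j>R);\\
\text{right B:}& x_i;\quad\delta'-x_i\ (i\le L);\qquad\qquad\text{right C: }\ 2x_i\ (i>R);\\
\text{left B:}& y_i;\quad\delta'-y_i\ (i>R);\qquad\qquad\text{left C: }\ 2y_i\ (i\le L).
\end{array}\tag{4.1}$$

Avoiding these middle roots means that the $U_i$ are pairwise disjoint. The right end imposes the following condition:

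* for B, $0\notin U_i$ for all $i$;
* for C, $x_i\ne0$ for $i>R$;
* for D, no condition.

The left end imposes the symmetric condition at $\frac12$. For left end $X$ and right end $Y$, let $F_{XY}(a,b,c)$ count the solutions over $\mathbb F_q$, where $a,b,c$ are the numbers of sets $U_i$ of the three kinds. Thus $F_{XY}(a,b,c)=F_{YX}(c,b,a)$. When $c=0$, the right conditions C and D coincide.

**Lemma 4.1.** *Put $t=q-2a-2c$ and $[t]_b=t(t-1)\cdots(t-b+1)$. For $X,Y\in\{\mathrm B,\mathrm C\}$,*
$$F_{XY}=\Pi_a(t-2\eta)\,\Pi_c(t-2\eta')\,[t-\eta-\eta']_b,$$
*where $\eta$ and $\eta'$ are the indicators of $Y=\mathrm B$ and $X=\mathrm B$. With $a\ge1$ at a left end D and $c\ge1$ at a right end D,*
$$\begin{aligned}
F_{\mathrm{CD}}&=\Pi_a(t)\,\Pi_{c-1}(t+2)\,[t+1]_b\,(t+1+c-b),\\
F_{\mathrm{DB}}&=\Pi_{a-1}(t)\,\Pi_c(t)\,\big((t-1)[t-1]_b+a[t]_b\big),\\
F_{\mathrm{DD}}&=\Pi_{a-1}(t+2)\,\Pi_{c-1}(t+2)\,\big((t+1)(t+1+a+c-b)[t+1]_b+ac[t+2]_b\big).
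\end{aligned}$$

*Proof.* Write $q=2n+1$, and arrange $\mathbb F_q$ as the path $0,1,-1,2,-2,\dots,-n=\frac12$. Its edges alternate between the forms $\{x,1-x\}$ and $\{x,-x\}$. An end B deletes the corresponding end vertex. This leaves $n-\eta$ edges of the first form and $n-\eta'$ of the second.

For $X,Y\in\{\mathrm B,\mathrm C\}$, we must choose $a$ edges of the first form and $c$ of the second, all disjoint. Subtract $2(i-1)$ from the position of the $i$th chosen edge. This preserves parities and gives a bijection with pairs of multisets, so there are
$$\binom{n-\eta-c}{a}\binom{n-\eta'-a}{c}$$
choices. Labelling and orienting the edges contributes $2^{a+c}a!\,c!$. Placing the singletons contributes $[t-\eta-\eta']_b$. This proves the first formula.

At a right end D, at most one of the last $c$ coordinates is zero. Hence
$$F_{X\mathrm D}(a,b,c)=F_{X\mathrm C}(a,b,c)+cF_{X\mathrm B}(a,b,c-1).$$
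This and the symmetric identity give the other formulas. ∎

We now account for blocked roots. If the right end is B and $c_r=1$, put $T=\{i:(\mu,x_i)=0\}$. If in addition the left end is C, put $V=\{i\le L:\langle\mu,x_i^\vee\rangle=2\}$. In all other cases these sets are empty. Define $T'$ symmetrically to $T$ for a left end B. The sets $T$ and $T'$ are disjoint because the level is positive.

**Proposition 4.2.** *Suppose that all $c_i>0$ and $\delta'\not\le\beta$. If $V$ is empty, then*
$$\psi_\mu(q)=\Pi_{|T|}(q-2)\,\Pi_{|T'|}(q-2)\,F_{XY}\big(L,\ R-L-|T|-|T'|,\ r-R\big).$$
*If $V$ is nonempty, the last factor is replaced by $\Pi_{L-1}(t)(t-1+\epsilon|V|)$, where $t=q-2L$. Here $\epsilon=2$ if the roots $2y_i$ with $i\in V$ are orthogonal to $\mu$, and $\epsilon=1$ otherwise.*

*Proof.* Suppose $L\ge1$. The nodes to the left of $L$ contribute at most $-2$ to $\langle\beta,\alpha_L^\vee\rangle$, and at most $-4$ if $L=r$. Any right neighbour contributes at most $-1$. Hence
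$$\mu_L\ge1,\qquad\text{and }\mu_L\ge2\text{ if }L=r.\tag{4.2}$$
So $T$ is a final segment of $(L,r]$, and $R=r$ if $T\neq\varnothing$. At a right end B, (4.2) also gives $\langle\mu,x_i^\vee\rangle\ge2$ for $i\le L$. It further shows that $V\ne\varnothing$ forces $T=(L,r]$.

Let $(\alpha,j)$ be a terminal pair. Since $\alpha+\alpha_j\le\beta$, we have $\alpha\ne\delta'-\alpha_j$. Suppose that $j$ is not an end node of type B. Then (4.1) leaves only $\alpha=2x_{j+1}$ or $\alpha=2y_j$, with $m=2$. But then $j$ has a neighbour outside the support of $\alpha$. By Lemma 3.1, $\beta$ has coefficient zero there, a contradiction.

By symmetry we may therefore assume that $\alpha_j=x_r$. Then $\alpha$ is one of $x_i-x_r$, $y_i+y_r$, $y_r$, $2y_r$, and has coefficient zero at $r$. Also $c_r=1$. This follows from Lemma 3.1 in the first three cases and from $L=r$ in the last.

Now let $\gamma$ be any root in a chain ending at this pair. It too has coefficient zero at $r$, and the earlier steps do not use $s_r$. The other simple reflections move $x_r$ within the set $\{x_i,\delta'-x_i\}$. So $\langle\mu+\gamma,\zeta^\vee\rangle\le-2$ for some $\zeta$ in this set.

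If $\zeta=\delta'-x_i$, then $\langle\gamma,\zeta^\vee\rangle\ge-2$. Moreover $(\mu,\zeta)>0$: use (4.2) if $L\ge1$, and the fact that $\zeta$ has full support if $L=0$. This case is impossible, so $\zeta=x_i$. Conversely, suppose $c_r=1$ and a root $\gamma$ in (4.1) has coefficient zero at $r$ and satisfies $\langle\mu+\gamma,x_i^\vee\rangle\le-2$. Reflecting $\mu+\gamma$ in $x_i$ gives a weight that is not $\le\Lambda$, so $\gamma$ is blocked.

Consequently the blocked roots are exactly:

* the roots in (4.1) involving a coordinate $i\in T$, other than $x_i$ itself;
* their analogues for $T'$;
* the roots $2y_i$ with $i\in V$.

The mirrors are the $W_\mu$-conjugates of the blocked simple roots orthogonal to $\mu$. These are the $x_i\pm x_j$ on $T$, the $y_i\pm y_j$ on $T'$, and the $2y_i$ on $V$ when $\epsilon=2$.

The coordinates in $T$ and in $T'$ therefore split off, and Lemma 2.3 gives their factors. If $V$ is empty, the remaining coordinates give $F_{XY}$. Otherwise they are $x_1,\dots,x_L$, and one coordinate in $V$ may equal $\frac12$, with weight $\epsilon$. Their count is
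$$F_{\mathrm{CB}}(L,0,0)+\epsilon|V|F_{\mathrm{BB}}(L-1,0,0)=\Pi_{L-1}(t)(t-1+\epsilon|V|).\qquad∎$$

With Theorem B, this covers depth zero in all classical types, and depth one in type $D_{r+1}^{(2)}$.

## 5. Depth one in types $A_{2r}^{(2)}$ and $A_{2r-1}^{(2)}$

Let $\mu$ have depth zero. We compute $\psi_{\mu-\delta}$. Let $d$ be $1$ on the long roots $\pm2y_i+2\mathbb Z\delta$ and $0$ on all other roots. Since $h-1$ is even, Proposition 2.2 with $e=1-d$ gives
$$\psi_{\mu-\delta}(q)=\psi_{\mu,d}(q-h+1).\tag{5.1}$$
The non-long walls and mirrors of $(\mu,d)$ are those of $\mu$. Since $\delta\not\le\beta$, the only possible positive long walls are $\delta\mp2x_i$. The hyperplane $x_i=\pm\frac12$ is a wall exactly when $\mu\mp2x_i\in P$.

At a right end D, use the diagram automorphism to arrange $c_r\le c_{r-1}$. Define $L,R,U_i,T$ as in §4, although some $c_i$ may now vanish. Then $2x_i\le\beta$ exactly when $i>R$. The non-long positive real roots $\le\beta$ are those of (4.1), with the extra condition $c_i,\dots,c_{j-1}>0$ for a middle root and $c_i,\dots,c_r>0$ for an end root. By §§3–4, the blocked ones are the middle roots involving $T$. The non-long mirrors lie in $\Phi_K$ or are supported on $T$.

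Say that $i$ and $j$ lie in the same *block* if $i=j$ or one of $x_i\pm x_j$ is a wall or mirror. By the description just given, this is an equivalence relation, and every wall or mirror involves just one block. So both $\psi_\mu$ and $\psi_{\mu,d}$ are products over the blocks.

If we ignore long roots, a block with no mirror $x_i$ or $x_i+x_j$ has one of two forms.

* A *wall block* has no mirrors. Its walls say that its sets $U_i$ are disjoint and impose a right end condition $Y$. Here $Y=\mathrm B$ if its $x_i$ are walls, and $Y=\mathrm D$ otherwise.
* A *mirror block* has no walls. Its mirrors are all its roots $x_i-x_j$, or all its roots $y_i\pm y_j$.

Call such a block *standard* if its long walls impose exactly the conditions $\frac12\notin U_i$. Any long mirror is $W_\mu$-conjugate to $2y_1$, so a standard block has none.

A standard wall block contributes $F_{\mathrm BY}(a,b,c)$ to $\psi_{\mu,d}$, where $a,b,c$ count its sets $U_i$ of the three kinds. By Lemma 2.3, a standard mirror block of size $n$ contributes $(q-1)q\cdots(q+n-2)$ or $\Pi_n(q-2)$, respectively.

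**Proposition 5.1.** *Every block not containing $r$ is standard. The block containing $r$ is standard except in the following cases.*

(a) *$R=r$ and $\mu-2x_r\notin P$. The block then contributes the same factor to $\psi_{\mu,d}$ as to $\psi_\mu$.*

(b) *$0<R<r$, $c_{R-1}=0$, $c_R=1$ and $\mu_R=0$. The block is then $[R,r]$, of size $n$ say, and contributes*
$$G_n(q-2)+v\,G_{n-1}(q-2).$$
*Here $G_n$ is the characteristic polynomial of the Coxeter arrangement $B_n$ or $D_n$, according to the right end. The integer $v$ counts the weights $\mu\pm2x_i$ with $i\ge R$ that are not in $P$.*

*Proof.* If $i$ is not in the block of $r$, then $i\le R$, so $\mu+2x_i\notin P$. Both $x_i\pm x_r$ pair positively with $\mu$. Thus $(\mu,x_i)>0$, and lowering by both roots gives $\mu-2x_i\in P$. So the block of $i$ is standard.

For the last block, note that $\mu-2x_r\in P$ implies $\mu-2x_i\in P$ for all $i$, by lowering twice by $x_i-x_r$.

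Suppose $R=r$, so that no $\mu+2x_i$ lies in $P$. If $\mu-2x_r\in P$, then no root $x_i$ or $x_i+x_j$ is a mirror, since its reflection would carry $\mu-2x_i$ outside $P$. The block is then standard.

If instead $\mu-2x_r\notin P$, take $i<r$ in the block. One of $x_i\pm x_r$ must be orthogonal to $\mu$. Otherwise one of them is a wall, and adding it to $\mu$ and lowering by the other would put one of $\mu\pm2x_r$ in $P$. Hence $\mu\pm2x_i$ are conjugate to $\mu\pm2x_r$, in some order, and are not in $P$. So the block has no long walls for $(\mu,d)$, and therefore none for $\mu$. In both configurations its long mirrors are its long roots orthogonal to $\mu$. This proves (a).

Suppose $R<r$. Then $T=\varnothing$ and the last block is a wall block. Let $\xi=2x_i$ with $i>R$, or $\xi=-2x_r$ with $i=r$ at an end D. Then $\xi\le\beta$. Assume $\mu+\xi\notin P$, and apply Lemma 3.1. Exactly one simple coroot pairs negatively with $\xi$, and the pairing is $-2$.

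We cannot have $i=1$, since that would give $\delta=\xi+\alpha_0\le\beta$. We cannot have $m=1$, since that would give a blocked middle root. So $m=2$ and $\mu+2x_{i-1}\notin P$. Repeating, we reach $2x_R\not\le\beta$, and Lemma 3.1 yields the conditions in (b).

Outside case (b), therefore, $\mu+2x_i\in P$ exactly for $i>R$. Also $\mu-2x_r\in P$; at an end B this follows by lowering $\mu+2x_r$. So the block is standard.

In case (b), the non-long walls of the block form the full arrangement $B_n$ or $D_n$. There are no long mirrors, because $\mu_{R-1}>0$. At most one coordinate can equal $\pm\frac12$, and there are $v$ permitted choices of coordinate and sign. This gives the stated count. ∎

*Proof of Theorem C.* We have now computed $\psi_\mu$ at every depth less than $k$. In Lemma 4.1, only the last factors of $F_{\mathrm{DB}}$ and $F_{\mathrm{DD}}$ can fail to split. For $b=0$ they equal $t-1+a$ and $(t+1+a)(t+1+c)$, which settles $D_4^{(1)}$. For $b\ge1$ they are divisible by $[t-1]_{b-1}$ and $[t+1]_{b-1}$, leaving a quadratic and a cubic respectively.

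In Proposition 5.1(a), the factor divides the split polynomial $\psi_\mu$. In (b), $G_{n-1}$ divides $G_n$ in type $B$, so the factor splits. In type $D$ they share $n-2$ linear factors. Finally, a standard block can fail to split only if $Y=\mathrm D$ and $c>0$. This occurs only for the last block in type $A_{2r-1}^{(2)}$. ∎

**Example.** Let $\Lambda=\Lambda_r$ be the level-one weight of $A_{2r}^{(2)}$. Then $\psi_\Lambda=\Pi_r(q)$, and Proposition 5.1(a) gives $\psi_{\Lambda-\delta}=\Pi_r(q-2r)$. So, for every $M\ge2$, the number of Scopes classes in $W(\Lambda-M\delta)$ is
$$\binom{\lfloor M(2r+1)/2\rfloor}{r}.$$

## 6. Proof of Theorem D

Theorems A and C give splitting in the listed types. By Theorem A, it remains to find in each other type one $\psi_\mu$ with non-real roots.

Given $\beta\ge0$, choose all $\mu_i$ large and put $\Lambda=\mu+\beta$. Then $\Lambda$ and all $\mu+\alpha$ with $\alpha\in\Phi$ are dominant. So there are no mirrors, and the positive walls are exactly the positive real roots $\le\beta$. We use this choice except in type $D_4^{(3)}$.

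**Classical types.** In types $B_r^{(1)}$ with $r\ge3$ and $D_r^{(1)}$ with $r\ge5$, take $\beta=\delta-\alpha_2-\alpha_3$. Then $(a,b,c)=(2,1,r-3)$. The last factor of $F_{\mathrm{DB}}$ is $t^2+1$. With $s=t+1$, that of $F_{\mathrm{DD}}$ is
$$s^3+(c+1)s^2+2cs+2c.$$
If its roots were all real, Newton's inequality would give $4c^2\ge6c(c+1)$, which is false.

In type $A_{2r-1}^{(2)}$ with $r\ge3$, take $\beta=\alpha_{r-2}+\alpha_{r-1}+\alpha_r$. By §5, $\psi_{\mu-\delta}$ is divisible by a translate of $F_{\mathrm{BD}}(0,1,2)=(t+1)(t^2+1)$.

**Exceptional types other than $D_4^{(3)}$.** Suppose an arrangement has $n$ pairwise non-parallel hyperplanes, and every codimension-two flat lies on at most three. Let $n_3$ be the number of these flats lying on three. The characteristic polynomial begins
$$q^r-nq^{r-1}+\Big(\tbinom n2-n_3\Big)q^{r-2}.$$
Its roots have sum $n$ and sum of squares $n+2n_3$. If they are all real, then
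$$n+2n_3\ge n^2/r,\tag{6.1}$$
with equality only when they are all equal.

In the examples below, $\beta$ has coefficient $1$ at a node with $a_i\ge3$. So two distinct positive walls never have sum or difference in $\mathbb Z\delta$, and they are not parallel.

First take $\beta=\sum_i\alpha_i$. The positive walls are the sums of simple roots over the connected subsets $S$ of the diagram, which is a tree. A plane contains at most three nonzero $0/1$ vectors, and three such vectors are dependent exactly when one is the sum of the others. Hence $n_3=\sum_S(|S|-1)$. Counting connected subsets gives the following table, and each row violates (6.1).

| type | $r$ | $n$ | $n+2n_3$ |
|---|---|---|---|
| $G_2^{(1)}$ (see also [LQ]) | 2 | 6 | 14 |
| $F_4^{(1)},E_6^{(2)}$ | 4 | 15 | 55 |
| $E_6^{(1)}$ | 6 | 36 | 204 |
| $E_7^{(1)}$ | 7 | 45 | 285 |

In type $E_8^{(1)}$, let $j$ be the node whose deletion leaves $A_8$, so that $a_j=3$. Take $\beta=\delta-2\alpha_j$. In the standard coordinates with $x_1+\dots+x_9=1$, the walls are the $36$ differences of two coordinates and the $84$ sums of three distinct coordinates. So $n=120$ and
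$$n_3=\tbinom93+36\tbinom72=840,$$
which gives equality in (6.1). Real roots would force $\chi_\mu=(q-15)^8$, and hence $16^8$ chambers. This is impossible, because $S_9$ acts freely on the chambers.

**Type $D_4^{(3)}$.** Here $\delta=\alpha_0+2\alpha_1+\alpha_2$, with $\alpha_2$ long. Take $\Lambda=3\Lambda_0$ and $\mu=\Lambda-\alpha_0-2\delta$. Then $(\mu_0,\mu_1,\mu_2)=(1,1,0)$ and $\beta=(3,4,2)$.

The positive short roots $\le\beta$ are $\beta$ and the twelve below $2\delta$. All are walls: for $\alpha<2\delta$, lower $\mu+2\delta$ by $2\delta-\alpha$. The positive long roots $\le\beta$ are
$$(0,0,1),\quad(0,3,1),\quad(0,3,2),\quad(3,3,1),\quad(3,3,2).$$
Lowering $\Lambda$ successively by $3\alpha_0$, $\alpha_1$, $\alpha_2$ and $3\alpha_1$ shows that the first three are walls. The last two are not, because $\Lambda-\alpha_1-\alpha_2$ and $\Lambda-\alpha_1$ are not weights. There are no mirrors.

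In the coordinates $u=\alpha_1$ and $v=\alpha_1+\alpha_2$, the sixteen walls are
$$u,v\in\{-1,0,1,2\},\qquad u+v\in\{-1,0,1,2,3\},\qquad u=v,\qquad 2u+v=0,\qquad u+2v=0 .$$
The first eight lines have characteristic polynomial $(q-4)^2$. Added in the order shown, the others meet the earlier lines in $6,5,4,5,6,7,8,8$ points. Deletion–restriction gives $\psi_\mu=q^2-16q+65$, which has non-real roots. ∎

## References

[ABCHT] T. Abe, M. Barakat, M. Cuntz, T. Hoge, H. Terao, *The freeness of ideal subarrangements of Weyl arrangements*, J. Eur. Math. Soc. 18 (2016).

[At] C. A. Athanasiadis, *Generalized Catalan numbers, Weyl groups and arrangements of hyperplanes*, Bull. London Math. Soc. 36 (2004).

[CLW] Y. Chen, A. Li, S. Wang, *Interval deformations of Coxeter arrangements*, arXiv:2608.29203.

[CT] J. Chuang, K. M. Tan, *Scopes equivalence for blocks of Ariki–Koike algebras*, arXiv:2608.11568.

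[Ha] M. Haiman, *Conjectures on the quotient ring by diagonal invariants*, J. Algebraic Combin. 3 (1994).

[K] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[LQ] H. Lin, T. Qin, *Scopes arrangements and product formulas*, arXiv:2611.06419.

[Sc] J. Scopes, *Cartan matrices and Morita equivalence for blocks of the symmetric groups*, J. Algebra 142 (1991).

[So] L. Solomon, *Invariants of finite reflection groups*, Nagoya Math. J. 22 (1963).

[ST] E. Sommers, J. Tymoczko, *Exponents for $B$-stable ideals*, Trans. Amer. Math. Soc. 358 (2006).

[We] B. Webster, *RoCK blocks for affine categorical representations*, arXiv:2301.01613.

[Yo] M. Yoshinaga, *Worpitzky partitions for root systems and characteristic quasi-polynomials*, arXiv:1501.04955.

[Za] T. Zaslavsky, *Facing up to arrangements*, Mem. Amer. Math. Soc. 154 (1975).
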